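\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Endpoint square function estimates]{Endpoint square function estimates for convex curves and their conical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^4$ square function estimate for the cone over an arbitrary convex plane curve with constant $C(1+\log N)^{1/4}$, where $N$ is the number of sectors. Here $C$ does not depend on the curve, the sectors may have different sizes, and the cone may be unbounded. This order is optimal for every curve whose curvature does not vanish almost everywhere, in particular for curves of finite type. We also obtain the optimal order for the cone over the complex parabola and for cones over transversal quadratic manifolds.
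\end{abstract}

\maketitle

\section{Introduction}

We study the best constant in $L^4$ square function estimates for curves and cones, with no assumption on the curvature other than its sign. We say that $F$ \emph{has frequencies in} $\theta$ if $F\in L^2\cap L^4$ and $\hat F$ vanishes almost everywhere outside $\theta$. Given sets $\theta_1,\dots,\theta_N$, the problem is to find the least $\mathbf{S}$ such that
\begin{equation}\label{eq:SF}
\Big\|\sum_{j=1}^N F_j\Big\|_{L^4}\le \mathbf{S}\,\Big\|\Big(\sum_{j=1}^N|F_j|^2\Big)^{\frac12}\Big\|_{L^4}
\end{equation}
whenever each $F_j$ has frequencies in $\theta_j$. For $\delta^{1/2}\times\delta$ rectangles along the parabola, $\mathbf S\lesssim1$ is the theorem of C\'ordoba and Fefferman \cite{Cordoba,Fefferman}. Schippa \cite{Schippa} extended it to the curves $(t,t^k)$, with rectangles adapted to the curvature. For related estimates see Biggs--Brandes--Hughes \cite{BBH} and Bulj--Inami--Shiraki \cite{BIS}.

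\smallskip

Let $\gamma$ be any continuous convex function on a compact interval $I$. For a compact interval $J\subseteq I$, let $\ell_J$ be the affine function which agrees with $\gamma$ at the endpoints of $J$. The \emph{width} of the arc over $J$ is
\[
w(J)=\max_J\,(\ell_J-\gamma).
\]
Let $I_1,\dots,I_N\subseteq I$ be non-degenerate compact intervals with disjoint interiors, numbered from left to right. We call them \emph{$\delta$-admissible} if $w(I_j)\ge\delta$ for all $j<N$. The main example is the \emph{canonical partition} of $I$, in which $w(I_j)=\delta$ for $j<N$ and $w(I_N)\le\delta$. Coarser partitions are admissible too. Throughout, $\delta>0$ and $\kappa\ge1$.

\begin{theorem}\label{thm:curve}
Let $\gamma$ be convex, let $I_1,\dots,I_N$ be $\delta$-admissible, and let
\[
\theta_j=\{(t,\gamma(t)+s):\ t\in I_j,\ |s|\le\kappa\delta\}\subseteq\R^2 .
\]
Then \eqref{eq:SF} holds with a constant depending only on $\kappa$.
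\end{theorem}

The proof is the classical biorthogonality argument, expressed in terms of $w$. General convex curves were considered earlier by Seeger--Ziesler \cite{SZ}, whose decomposition is different and carries a logarithmic loss. Roy \cite{Roy} proved decoupling in this generality.

\smallskip

Our main concern is the conical extension. For the circular cone, Guth--Wang--Zhang \cite{GWZ} proved $\mathbf S\lesssim_\varepsilon\delta^{-\varepsilon}$. Schippa \cite[Theorem~1.2]{Schippa} obtained the same bound for the cones over $(t,t^k)$. Recently, Cushman--Demeter--Wu \cite{CDW} proved two logarithmic bounds for the circular cone. For sectors of equal width in a fixed annulus they obtain the sharp bound $\mathbf S\lesssim(1+\log N)^{1/4}$. For arbitrary disjoint angular intervals and unbounded radial parameter they obtain $\mathbf S\lesssim(1+\log N)^2$ from an abstract superorthogonality theorem. We show that the exponent $1/4$ requires neither equal sectors, nor truncation, nor curvature.

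\begin{theorem}\label{thm:cone}
Let $\gamma$ be convex, let $I_1,\dots,I_N$ be $\delta$-admissible, and let $F_j$ have frequencies in
\begin{equation}\label{eq:sector}
\theta_j=\{(ht,\,h\gamma(t)+s,\,h):\ t\in I_j,\ h\ge1,\ |s|\le\kappa\delta\}.
\end{equation}
Then
\[
\Big\|\sum_{j=1}^NF_j\Big\|_{L^4(\R^3)}\le C_\kappa(1+\log N)^{\frac14}\Big\|\Big(\sum_{j=1}^N|F_j|^2\Big)^{\frac12}\Big\|_{L^4(\R^3)},
\]
where $C_\kappa$ depends only on $\kappa$.
\end{theorem}

The curve may have corners, straight pieces, points of infinite type, or a singular curvature measure. For the cones over $(t,t^k)$, the theorem replaces $\delta^{-\varepsilon}$ by $(\log\delta^{-1})^{1/4}$. For the $\delta$-neighbourhood of the unbounded circular cone and arbitrary angular intervals of length at least $\delta^{1/2}$, it lowers the exponent $2$ of \cite{CDW} to $1/4$. See Remark~\ref{rem:examples} for both deductions.

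The bound is optimal for each individual curve of positive affine length. Recall that $\gamma''$ exists almost everywhere.

\begin{theorem}\label{thm:sharp}
Suppose that $\gamma''>0$ on a set of positive measure, and let $0<\delta\le1/2$. For the sectors \eqref{eq:sector} over the canonical partition, the best constant in \eqref{eq:SF} satisfies
\[
\mathbf S\sim_{\gamma,\kappa}(\log\delta^{-1})^{\frac14}.
\]
The same holds if the sectors are truncated to $1\le h\le2$.
\end{theorem}

The proof of Theorem~\ref{thm:cone} starts from the fact that solutions of $\xi_a+\xi_b=\xi_c+\xi_d$ in four different sectors must interlace. The use of interlacing in place of wave packets and rescaling is due to Cushman--Demeter--Wu \cite{CDW0,CDW}, and Lemma~\ref{lem:interlace} is a version for convex curves of their orthogonality of cone sectors. It makes all terms with four different indices cancel in the $L^2$ norm of
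\[
\sum_{a,c}\sgn(c-a)F_a\overline{F_c}.
\]
Two further steps are needed. First, the terms with exactly three different indices need not vanish when the sectors have very different sizes. This reflects the interaction between regions of different curvature observed in \cite[Section~3]{Schippa}. We bound these terms by the antisymmetric form itself and so estimate the form without loss. Second, we must remove the signs. We do this on a tree of depth $O(\log N)$, adapted both to the number and to the lengths of the intervals. Each generation contributes a bounded amount to the fourth power of the norm.

\medskip

For the cone over the complex parabola in $\R^5$, the bound $\mathbf S\lesssim_\varepsilon\delta^{-\varepsilon}$ is \cite[Theorem~1.3]{Schippa}. It was extended to cones over transversal quadratic manifolds in \cite{Schippa2}. These sectors have no natural order, but the signs can be chosen separately at each frequency. Let $\F\in\{\R,\C\}$, and let $B:\F^n\times\F^n\to\F^l$ be a symmetric $\F$-bilinear map with
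\begin{equation}\label{eq:transversal}
B(u,v)\neq0\quad\text{whenever } u\ne0 \text{ and } v\neq0 .
\end{equation}
Put $q(z)=B(z,z)$.

\begin{theorem}\label{thm:complex}
Let $0<\delta\le1/2$, and let $Z$ be a $\delta^{1/2}$-separated subset of $\{a\in\F^n:|a|\le\kappa\}$. For $a\in Z$ let $F_a$ have frequencies in
\[
\theta_a=\{(hz,\,hq(z)+s,\,h)\in\F^n\times\F^l\times\F:\ |z-a|\le\kappa\delta^{\frac12},\ |s|\le\kappa\delta,\ \kappa^{-1}\le|h|\le\kappa\}.
\]
Then
\[
\Big\|\sum_{a\in Z}F_a\Big\|_{L^4}\lesssim_{B,\kappa}(\log\delta^{-1})^{\frac14}\Big\|\Big(\sum_{a\in Z}|F_a|^2\Big)^{\frac12}\Big\|_{L^4}.
\]
This order is optimal if $\kappa$ is large in terms of $B$ and every point of the unit ball is within $\delta^{1/2}$ of $Z$.
\end{theorem}

The complex cone of \cite{Schippa} is the case where $\F=\R$, $n=l=2$, and $B$ is complex multiplication. For $\F=\R$, condition \eqref{eq:transversal} is the transversality assumption of \cite{Schippa2}, and the case $n=l=1$ is the sharp estimate of \cite{CDW}. For $\F=\C$ the theorem includes the quadric cone in $\C^3$. A multiscale treatment of holomorphic cones in $\C^3$ appears in \cite[Section~7]{Alg}.

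\medskip

\emph{Outline of the paper.} Section~\ref{sec:curves} reduces to well separated intervals and proves Theorem~\ref{thm:curve}. Section~\ref{sec:cones} proves Theorems~\ref{thm:cone} and~\ref{thm:sharp}. Section~\ref{sec:complex} proves Theorem~\ref{thm:complex}. The only non-elementary tool is the one-dimensional Littlewood--Paley inequality. The Fourier transform is normalized so that it is unitary and takes products to convolutions.

\section{Square function estimates for convex curves}\label{sec:curves}

If $\gamma$ is differentiable at $t$, put
\[
\Delta(t,u)=\gamma(u)-\gamma(t)-\gamma'(t)(u-t)\ge0 .
\]
If it is also differentiable at $u$, then
\begin{equation}\label{eq:slopes}
(\gamma'(u)-\gamma'(t))(u-t)=\Delta(t,u)+\Delta(u,t).
\end{equation}

\begin{lemma}\label{lem:width}
The width has the following properties.
\begin{enumerate}
\item If $J\subseteq J'$, then $w(J)\le w(J')$.
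\item If $J_1,\dots,J_r\subseteq J$ have disjoint interiors, then $\sum_iw(J_i)\le2w(J)$.
\item If $J$ has endpoints $t,u$ and $\gamma$ is differentiable at $t$, then $w(J)\le\Delta(t,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\ell_J\le\ell_{J'}$ on $J$. Subtracting an affine function $\ell$ from $\gamma$ does not change widths. Hence the width of an interval is at most the oscillation of $\gamma-\ell$ on it. For (2) take $\ell=\ell_J$, so that $\gamma-\ell$ has total variation $2w(J)$ on $J$. For (3) take the tangent at $t$.
\end{proof}

Since $w([u,v])$ is continuous in $v$, the canonical partition can be built from left to right. By (2) the construction stops, and
\begin{equation}\label{eq:count}
N\le1+2w(I)/\delta .
\end{equation}

The intervals $G_j=[\max I_j,\min I_{j+1}]$ are the \emph{gaps}. In the setting of Theorem~\ref{thm:curve} or~\ref{thm:cone}, we call a configuration \emph{separated} if $\gamma$ is smooth and convex, $\kappa=1$, the $\hat F_j$ have bounded support, and
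\begin{equation}\label{eq:gaps}
w(G_j)>4\delta\qquad(1\le j<N).
\end{equation}
No condition on $w(I_j)$ is imposed here. In a separated configuration, Lemma~\ref{lem:width} gives
\begin{equation}\label{eq:apart}
\Delta(t,u)>4\delta\qquad\text{for }t\in I_a,\ u\in I_b,\ a\ne b .
\end{equation}
Also $F_j\in L^2\cap L^\infty$, so all integrals below converge.

\begin{lemma}\label{lem:reduction}
It suffices to prove the estimates of Theorems~\ref{thm:curve} and~\ref{thm:cone} for separated configurations, with absolute constants.
\end{lemma}

\begin{proof}
After convolving with an approximate identity of compact Fourier support, we may assume that the frequencies are bounded. Say $h\le H$ on the supports, with $H=1$ in the planar case. The Bernstein polynomials of $\gamma$ are convex and converge uniformly. So we can replace $\gamma$ by a smooth convex function within $\delta/(4H)$ of it. For the new function, $w(I_j)\ge\delta/2$ for $j<N$, and the frequencies satisfy $|s|\le\delta':=(\kappa+1)\delta$.

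Split the indices into residue classes modulo $r=\lceil16\kappa\rceil+18$. Every gap of a class contains $r-1$ of the original intervals. By Lemma~\ref{lem:width}(2) its width is at least $(r-1)\delta/4>4\delta'$. Thus each class is separated at scale $\delta'$. Apply the triangle inequality to the $r$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Take a separated configuration. If $\int F_aF_b\overline{F_cF_d}\ne0$, there are $t_a\in I_a,\dots,t_d\in I_d$ with
\[
t_a+t_b=t_c+t_d,\qquad|\gamma(t_a)+\gamma(t_b)-\gamma(t_c)-\gamma(t_d)|\le4\delta .
\]
By symmetry we may assume $t_a\le t_c\le t_d\le t_b$. The expression inside the absolute value equals
\[
\Delta(t_c,t_a)+\Delta(t_d,t_b)+(\gamma'(t_d)-\gamma'(t_c))(t_c-t_a),
\]
and all three terms are non-negative. So \eqref{eq:apart} forces $a=c$ and $b=d$. Hence only quadruples with $\{a,b\}=\{c,d\}$ contribute, and $\int|\sum F_j|^4\le2\int(\sum|F_j|^2)^2$.
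\end{proof}

\begin{remark}\label{rem:examples}
Both theorems extend to boundedly overlapping intervals, since these split into boundedly many families with disjoint interiors. A dilation of frequency space replaces $h\ge1$ by $h\ge h_0$, at the price of changing $\kappa$.

In the covering of \cite{Schippa} for $\gamma(t)=t^k$, a plank centred at $t\gg\delta^{1/k}$ lies over an interval of length $\sim\delta^{1/2}t^{-(k-2)/2}$. These intervals have width $\sim\delta$ and bounded overlap. The $O(1)$ planks near $t=0$ are split off by the triangle inequality, and $t<0$ follows by reflection. This gives \cite[Theorem~1.2]{Schippa} with constant $C_k(\log\delta^{-1})^{1/4}$.

Similarly, the circle is a union of finitely many rotated convex graphs, on which arcs of length at least $\delta^{1/2}$ have width $\gtrsim\delta$.
\end{remark}

\section{Square function estimates for cones over convex curves}\label{sec:cones}

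Write $P(t)=(t,\gamma(t),1)$ and $e_2=(0,1,0)$. Through Section~\ref{sec:tree} the configuration is separated, so that
\[
\theta_a=\{hP(t)+se_2:\ t\in I_a,\ h\ge1,\ |s|\le\delta\}.
\]
A \emph{family} is a sequence $f=(f_a)_{a=1}^N$ in which $f_a$ has frequencies in a bounded subset of $\theta_a$. We put $Sf=(\sum_a|f_a|^2)^{1/2}$. A \emph{block} is a set of consecutive indices in $[N]=\{1,\dots,N\}$. We shall use the linear functionals
\begin{equation}\label{eq:Lambda}
\Lambda_t(\xi)=\xi_2-\gamma(t)\xi_3-\gamma'(t)(\xi_1-t\xi_3),\qquad\Lambda_t(hP(u)+se_2)=h\Delta(t,u)+s .
\end{equation}

\begin{lemma}\label{lem:interlace}
Let $K$ be a block, $a,b\in K$ and $c,d\notin K$. Then $\theta_a+\theta_b$ and $\theta_c+\theta_d$ are disjoint.
\end{lemma}

\begin{proof}
Let $K=\{i,\dots,j\}$. Choose $t_-\in G_{i-1}$ and $t_+\in G_j$ at which the widths of these gaps are attained. If $i=1$ take $t_-=\min I_1$, and if $j=N$ take $t_+=\max I_N$. Let $\ell=\ell_{[t_-,t_+]}$ and $\varphi=\gamma-\ell$. Then $\varphi\le0$ on $[t_-,t_+]$, which contains the intervals of $K$.

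If $j<N$, write $G_j=[u,v]$. The chord of $\varphi$ over $G_j$ is non-positive at $u$ and equals $w(G_j)$ at $t_+$. Hence $\varphi(v)\ge w(G_j)>4\delta$. By convexity, $\varphi>4\delta$ to the right of $v$ as well. The same argument applies on the left.

The linear functional $\xi_2-\xi_3\ell(\xi_1/\xi_3)-2\delta\xi_3$ takes the value $h(\varphi(t)-2\delta)+s$ at $hP(t)+se_2$. It is therefore negative on the sectors of $K$ and positive on all others.
\end{proof}

\subsection{An antisymmetric estimate without loss}

Put $\epsilon_{ac}=\sgn(c-a)$, with $\epsilon_{aa}=0$. For families $f,g$ define
\[
A(f,g)=\sum_{a,c}\epsilon_{ac}f_a\overline{g_c}.
\]

\begin{proposition}\label{prop:area}
For all families $f,g$,
\begin{equation}\label{eq:area}
\|A(f,g)\|_{2}\le40\,\|Sf\|_4\|Sg\|_4 .
\end{equation}
\end{proposition}

The proof needs to know how a frequency of $|f_a|^2$ can also be a frequency of $f_b\overline{f_d}$. For $\xi\in\R^3$ let
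\[
\mathcal A(\xi)=\{a:\xi\in\theta_a-\theta_a\},\qquad\mathcal P(\xi)=\{(b,d):b\ne d,\ \xi\in\theta_b-\theta_d\}.
\]
Both sets may be large, but their relative position is rigid.

\begin{lemma}\label{lem:signs}
Let $\xi_3\ne0$. There are signs $\sigma_a\in\{\pm1\}$, $a\in\mathcal A(\xi)$, all equal with at most one exception, such that
\begin{equation}\label{eq:signs}
\epsilon_{ab}\epsilon_{ad}=\sigma_a\epsilon_{bd}\qquad\text{for }a\in\mathcal A(\xi),\ (b,d)\in\mathcal P(\xi),\ a\notin\{b,d\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mathcal P(\xi)$ is not empty. Replacing $\xi$ by $-\xi$ interchanges $b$ and $d$ and reverses all $\sigma_a$, so we may also assume $\xi_3>0$. Let $\psi(t)=\Lambda_t(\xi)$. Then
\[
\psi'(t)=\gamma''(t)(t\xi_3-\xi_1).
\]
Thus $\psi$ is non-increasing for $t\le\xi_1/\xi_3$ and non-decreasing afterwards. In particular the sets
\[
U=\{\psi<-2\delta\}\subseteq V=\{\psi\le2\delta\}
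\]
are intervals.

Let $a\in\mathcal A(\xi)$. Then $\xi=hP(t)-h'P(t')+se_2$ with $t,t'\in I_a$ and $|s|\le2\delta$. By \eqref{eq:Lambda}, $\psi(t)\le2\delta$ and $\psi(t')\ge-2\delta$. By continuity we can fix $\tau_a\in I_a$ with $|\psi(\tau_a)|\le2\delta$, that is, $\tau_a\in V\setminus U$.

Let $(b,d)\in\mathcal P(\xi)$. Write $\xi=h_bP(t_b)-h_dP(t_d)+se_2$ with $t_b\in I_b$, $t_d\in I_d$, $h_b,h_d\ge1$ and $|s|\le2\delta$. By \eqref{eq:apart},
\[
\psi(t_b)=-h_d\Delta(t_b,t_d)+s<-2\delta,\qquad\psi(t_d)=h_b\Delta(t_d,t_b)+s>2\delta .
\]
So $t_b\in U$ and $t_d\notin V$.

Put $\sigma_a=1$ if $\tau_a$ lies to the left of $U$, and $\sigma_a=-1$ if it lies to the right. Suppose $a\notin\{b,d\}$. Since $t_b\in U$, we have $\epsilon_{ab}=\sigma_a$. Since $\tau_a,t_b\in V$ and $t_d\notin V$, we have $\epsilon_{ad}=\epsilon_{bd}$. This proves \eqref{eq:signs}.

It remains to count exceptions. Fix one pair $(b,d)\in\mathcal P(\xi)$. If $a\in\mathcal A(\xi)$ and $\sigma_a=-\epsilon_{bd}$, then $\tau_a$ lies between $t_b$ and $t_d$. On that interval,
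\[
t\xi_3-\xi_1=h_b(t-t_b)+h_d(t_d-t)
\]
has constant sign and modulus at least $|t_d-t_b|$. If there were two such indices $a\ne a'$, then \eqref{eq:slopes} and \eqref{eq:apart} would give
\[
4\delta\ge|\psi(\tau_a)-\psi(\tau_{a'})|\ge|\tau_a-\tau_{a'}|\,|\gamma'(\tau_a)-\gamma'(\tau_{a'})|>8\delta .
\]
So there is at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
By homogeneity and polarization, it suffices to show that $A=A(f,f)$ satisfies $\|A\|_2\le10$ when $\|Sf\|_4=1$. Put
\[
u_a=\sum_b\epsilon_{ab}f_b,\qquad D=\sum_a\int|f_a|^2|u_a|^2 .
\]

\emph{Step 1: bounding $A$ by $D$.} Since $\overline A=-A$,
\[
\|A\|_2^2=-\sum_{a,b,c,d}\epsilon_{ac}\epsilon_{bd}\int f_af_b\overline{f_cf_d}.
\]
Consider a non-zero integral with $\{a,b\}\cap\{c,d\}=\emptyset$. By Lemma~\ref{lem:interlace}, one of $c,d$ lies between $a$ and $b$, and one of $a,b$ lies between $c$ and $d$. Hence exactly one of $c,d$ lies between $a$ and $b$. This means $\epsilon_{ac}\epsilon_{bd}=-\epsilon_{ad}\epsilon_{bc}$. The integral is symmetric in $c$ and $d$, so these terms cancel in pairs.

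The remaining non-zero terms have $a=d$ or $b=c$. Each of these two conditions contributes $D$. Subtracting the terms counted twice, we get
\begin{equation}\label{eq:identity}
\|A\|_2^2=2D-\sum_{a\ne b}\int|f_a|^2|f_b|^2\le2D .
\end{equation}

\emph{Step 2: bounding $D$ by $A$.} Let
\[
R_a=\sum_{b\ne d}\epsilon_{ab}\epsilon_{ad}f_b\overline{f_d},\qquad A_a=\sum_{b,d\ne a}\epsilon_{bd}f_b\overline{f_d}=A-f_a\overline{u_a}+u_a\overline{f_a}.
\]
Then $|u_a|^2=\sum_{b\ne a}|f_b|^2+R_a$ and $\sum_a\|A-A_a\|_2^2\le4D$. Let $v_a$ be the Fourier transform of $|f_a|^2$. By Plancherel's theorem,
\[
D\le1+\int\Big|\sum_a\overline{v_a}\,\widehat{R_a}\Big|,\qquad\Big\|\sum_av_a\Big\|_2=1,\qquad\sum_a\|v_a\|_2^2\le1 .
\]
Fix $\xi$ with $\xi_3\ne0$. We have $v_a(\xi)=0$ unless $a\in\mathcal A(\xi)$. For such $a$, Lemma~\ref{lem:signs} gives $\widehat{R_a}(\xi)=\sigma_a\widehat{A_a}(\xi)$. All but at most one of the $\sigma_a$ agree, so at the point $\xi$
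\[
\Big|\sum_a\overline{v_a}\,\widehat{R_a}\Big|\le\Big(\Big|\sum_av_a\Big|+2\max_a|v_a|\Big)|\hat A|+\sum_a|v_a|\,|\hat A-\widehat{A_a}| .
\]
Integrate, and use the Cauchy--Schwarz inequality and \eqref{eq:identity}:
\[
D\le1+3\|A\|_2+2D^{\frac12}\le1+(3\sqrt2+2)D^{\frac12}.
\]
Since $D$ is finite, $D^{1/2}\le7$. Hence $\|A\|_2\le7\sqrt2<10$.
\end{proof}

\subsection{A tree argument}\label{sec:tree}

Fix a family $f$, with $N\ge2$. For $K\subseteq[N]$ let $1_Kf$ be the family obtained by replacing $f_a$ by $0$ for $a\notin K$. Put
\[
m(K)=\|S(1_Kf)\|_4^4,\qquad m=m([N]).
\]
If the sets $K_i$ are disjoint, then $\sum_im(K_i)\le m$.

We first arrange to work with pairs of frequencies of comparable height. Let $\Pi_\nu$ be the Fourier projection to $2^\nu\le|\xi_3|<2^{\nu+1}$. The Littlewood--Paley inequality in the third variable \cite[Chapter~IV]{Stein} states that
\begin{equation}\label{eq:LP}
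\|g\|_4\sim\Big\|\Big(\sum_\nu|\Pi_\nu g|^2\Big)^{\frac12}\Big\|_4 .
\end{equation}
Hence the operators $T_\omega=\sum_\nu\omega_\nu\Pi_\nu$, $\omega_\nu=\pm1$, are uniformly bounded on $L^4$. By Khintchine's inequality they are also uniformly bounded on $L^4(\ell^2)$, so
\begin{equation}\label{eq:LPvector}
\|S(1_KT_\omega f)\|_4^4\lesssim m(K).
\end{equation}

Define the $\ell^2$-valued functions $\f_a=(\Pi_\nu f_a)_\nu$, $\f_K=\sum_{a\in K}\f_a$ and $\f=\f_{[N]}$. They have finitely many non-zero components. Let $X=\int|\f|^4$. Using the pointwise inner product of $\ell^2$, put
\[
\beta(K,L)=\langle\f_K,\f_L\rangle,\qquad\alpha(K,L)=\sum_{a\in K,\,c\in L}\epsilon_{ac}\langle\f_a,\f_c\rangle .
\]

\begin{lemma}\label{lem:vector}
Let $K\subseteq[N]$.
\begin{enumerate}
\item $\big\|\sum_{a\in K}|\f_a|^2\big\|_2^2\lesssim m(K)$.
\item If $L,L'\subseteq K$ are disjoint blocks, then $\int|\f_L|^2|\f_{L'}|^2\lesssim m(K)$.
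\item If $L_1,\dots,L_r\subseteq K$ are disjoint, then $\sum_i\|\alpha(L_i,K)\|_2^2\lesssim m(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be independent sequences of random signs. The three left-hand sides equal, respectively,
\[
\big\|\E_\omega\,S(1_KT_\omega f)^2\big\|_2^2,\qquad\E_{\omega,\omega'}\|A(1_LT_\omega f,1_{L'}T_{\omega'}f)\|_2^2,
\]
and
\[
\E_{\omega'}\Big\|\E_\omega A\Big(\sum_i\omega_i'1_{L_i}T_\omega f,\,1_KT_\omega f\Big)\Big\|_2^2 .
\]
Apply Minkowski's inequality, Proposition~\ref{prop:area} and \eqref{eq:LPvector}.
\end{proof}

We now build a tree of blocks with root $[N]$. Let $K$ be a block with $\#K\ge2$, let $[p,p']$ be the convex hull of $\bigcup_{a\in K}I_a$, and let $\mu=(p+p')/2$. Divide $K$ into three parts: the indices with $I_a\subseteq[p,\mu]$, those with $I_a\subseteq[\mu,p']$, and at most one remaining index. Make one more cut after the first $\lceil\#K/2\rceil$ elements of $K$. The resulting non-empty blocks are the \emph{children} of $K$.

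There are between two and four children. Each has at most $\lceil\#K/2\rceil$ elements, and each is a singleton or lies over one half of $[p,p']$. Repeat the construction until only singletons remain. Let $\mathcal T$ be the set of nodes which are not singletons. It consists of at most $M=\lceil\log_2N\rceil$ generations of disjoint blocks, so
\begin{equation}\label{eq:packing}
\sum_{K\in\mathcal T}m(K)\le Mm .
\end{equation}
We write $L\prec K$ if $L$ is a child of $K$, and $K^c=[N]\setminus K$.

\begin{lemma}\label{lem:outside}
We have
\[
\sum_{K\in\mathcal T}\sum_{L\prec K}\|\beta(L,K^c)\|_2^2\lesssim Mm+m^{\frac12}X^{\frac12}.
\]
\end{lemma}

\begin{proof}
First let $L=\{b\}$. Then $\beta(L,K^c)=\langle\f_b,\f\rangle-\langle\f_b,\f_K\rangle$. Split $K$ into $\{b\}$ and the blocks on either side of it. Parts (1) and (2) of Lemma~\ref{lem:vector} then give $\|\langle\f_b,\f_K\rangle\|_2^2\lesssim m(K)$, which is summed by \eqref{eq:packing}. Each singleton has only one parent, and
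\[
\sum_b\|\langle\f_b,\f\rangle\|_2^2\le\int|\f|^2\sum_b|\f_b|^2\lesssim m^{\frac12}X^{\frac12}.
\]

Now let $L$ be a child which is not a singleton, and suppose that it lies over $[p,\mu]$. Let $K^-$ and $K^+$ be the sets of indices to the left and to the right of $K$. Every frequency $\xi$ of $\beta(L,K^\pm)$ satisfies
\[
\xi_1-p\xi_3=h(t-p)-h'(t'-p)
\]
for some $t\in[p,\mu]$ and $0<h\le2h'$. Here $t'<p$ for $K^-$, and $t'>p'$ for $K^+$. In the first case the expression is positive. In the second it is negative, because $h(t-p)\le h'(p'-p)$. If $L$ lies over $[\mu,p']$, use $\xi_1-p'\xi_3$ instead.

In either case $\beta(L,K^-)$ and $\beta(L,K^+)$ are orthogonal in $L^2$. Therefore
\[
\|\beta(L,K^c)\|_2=\|\beta(L,K^+)-\beta(L,K^-)\|_2=\|\alpha(L,[N])-\alpha(L,K)\|_2 .
\]
By Lemma~\ref{lem:vector}(3), the squares of these norms sum to $O(m)$ in each generation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
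By Lemma~\ref{lem:reduction} and \eqref{eq:LP}, it suffices to show $X\lesssim Mm$. We work in $L^2(\R^3;\ell^2\otimes\ell^2)$, with inner product $(\cdot\,,\cdot)$ and norm $\|\cdot\|$. Then $X=\|\f\otimes\f\|^2$. Sorting pairs of indices by the smallest node containing both gives
\[
\f\otimes\f=\sum_a\f_a\otimes\f_a+\sum_{K\in\mathcal T}W_K,\qquad W_K=\sum_{\substack{L,L'\prec K\\L\ne L'}}\f_L\otimes\f_{L'} .
\]
By Lemma~\ref{lem:vector}, the first sum has squared norm $O(m)$, and $\|W_K\|^2\lesssim m(K)$.

By Lemma~\ref{lem:interlace}, $W_K$ is orthogonal to $\f_c\otimes\f_d$ whenever $c,d\notin K$. In particular, $W_K$ and $W_{K'}$ are orthogonal if $K\cap K'=\emptyset$. The sum $\sum_{K'\supsetneq K}W_{K'}$ contains once each pair with exactly one index in $K$. All its other pairs have no index in $K$. Since $W_K$ is a symmetric tensor, we obtain
\begin{equation}\label{eq:cross}
\Big(W_K,\sum_{K'\supsetneq K}W_{K'}\Big)=2(W_K,\f_K\otimes\f_{K^c})=2\sum_{\substack{L,L'\prec K\\L\ne L'}}\int\beta(L,K)\,\beta(L',K^c).
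\end{equation}

Expand the last integral into terms $\int\langle\f_a,\f_c\rangle\langle\f_b,\f_d\rangle$ with $a\in L$, $b\in L'$, $c\in K$ and $d\notin K$. By Lemma~\ref{lem:interlace}, such a term vanishes unless $c$ lies in the block with endpoints $a$ and $b$. In that case $c=a$ or $\epsilon_{ac}=\epsilon_{ab}$. The sign $\epsilon=\epsilon_{ab}$ depends only on $L$ and $L'$. So the integral is unchanged if we replace $\beta(L,K)$ by
\[
\sum_{a\in L}|\f_a|^2+\epsilon\,\alpha(L,K).
\]
By Lemma~\ref{lem:vector}, this function has squared $L^2$ norm $O(m(K))$. Hence the modulus of \eqref{eq:cross} is at most a constant times
\[
m(K)+\sum_{L'\prec K}\|\beta(L',K^c)\|_2^2 .
\]
Summing over $K$ with \eqref{eq:packing} and Lemma~\ref{lem:outside}, we find
\[
X\lesssim Mm+m^{\frac12}X^{\frac12}.
\]
Since $X$ is finite, $X\lesssim Mm$.
\end{proof}

\subsection{A lower bound}\label{sec:lower}

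We adapt the usual focusing example to the part of the curve where the curvature is comparable to one. Here $\gamma$ is again a general convex function, and implicit constants may depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Theorem~\ref{thm:cone} and \eqref{eq:count}. For the lower bound we may take $\delta$ small.

At almost every $t$ with $\gamma''(t)>0$, the quotient $\Delta(t,u)/(u-t)^2$ extends to a positive continuous function of $u\in I$. So there are a compact set $E$ of positive measure and $C_0\ge1$ with
\[
C_0^{-1}(u-t)^2\le\Delta(t,u)\le C_0(u-t)^2\qquad(t\in E,\ u\in I).
\]
By \eqref{eq:slopes}, $|\gamma'(t)-\gamma'(u)|\sim|t-u|$ for $t,u\in E$.

Let $E_j=E\cap I_j$ and $t,u\in E_j$. Compare $\Delta(t,\cdot)$ with its chord at $t+\lambda(u-t)$, where $\lambda=1/(2C_0^2)$. This gives
\[
\delta\ge w(I_j)\ge(\lambda C_0^{-1}-C_0\lambda^2)(u-t)^2 .
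\]
Thus $E_j$ has diameter $O(\delta^{1/2})$. For measurable $Y\subseteq E$, the set
\[
\Omega(Y)=\{hP(t)+se_2:\ t\in Y,\ 1\le h\le2,\ |s|\le\delta\}
\]
has measure $\sim\delta|Y|$. Put $\Omega_j=\Omega(E_j)$, $\hat F_j=1_{\Omega_j}$ and $F=\sum_jF_j$.

\smallskip
\emph{The square function.} Let $t\in E_a$. Every $\xi\in\Omega_a-\Omega_a$ satisfies
\[
|\xi_3|\le1,\qquad|\xi_1-t\xi_3|\lesssim\delta^{\frac12},\qquad|\Lambda_t(\xi)|\lesssim\delta .
\]
These conditions define a set of measure $O(\delta^{3/2})$. Suppose that also $\xi\in\Omega_b-\Omega_b$, and let $u\in E_b$, $u\ne t$. Then $|\xi_3|\lesssim\delta^{1/2}/|t-u|$. For fixed $\xi_3$, the bounds on $\Lambda_t$ and $\Lambda_u$ confine $(\xi_1,\xi_2)$ to a parallelogram of area $O(\delta^2/|t-u|)$. Hence
\[
\|1_{\Omega_a}*1_{\Omega_b}\|_\infty\le|(\Omega_a-\Omega_a)\cap(\Omega_b-\Omega_b)|\lesssim\min\big(\delta^{\frac32},\delta^{\frac52}|t-u|^{-2}\big).
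\]
Since $\|1_{\Omega_a}*1_{\Omega_b}\|_1\sim\delta^2|E_a||E_b|$, it follows that
\[
\int\Big(\sum_j|F_j|^2\Big)^2=\sum_{a,b}\|1_{\Omega_a}*1_{\Omega_b}\|_2^2\lesssim\delta^2\iint_{E\times E}\min\big(\delta^{\frac32},\delta^{\frac52}|t-u|^{-2}\big)\,dt\,du\lesssim\delta^4 .
\]

\emph{The sum.} Let $J$ be a dyadic interval of length $\rho\ge\delta^{1/2}$ with $|E\cap J|\ge3\rho/4$. Let $J_\pm$ be its halves, and put
\[
\phi_J=1_{\Omega(E\cap J_-)}*1_{\Omega(E\cap J_+)} .
\]
Then $\int\phi_J\gtrsim\delta^2\rho^2$. For any $t\in E\cap J$, the support of $\phi_J$ lies in the set where $|\xi_3|\le4$, $|\xi_1-t\xi_3|\lesssim\rho$ and $|\Lambda_t(\xi)|\lesssim\rho^2$. This set has measure $O(\rho^3)$, so $\|\phi_J\|_2^2\gtrsim\delta^4\rho$.

By the Lebesgue density theorem there is $\rho_0>0$, depending only on $E$, such that each dyadic $\rho\in[\delta^{1/2},\rho_0]$ gives $\gtrsim1/\rho$ such intervals. The products $J_-\times J_+$ are disjoint, so $\hat F*\hat F\ge\sum_J\phi_J$. Since the $\phi_J$ are non-negative,
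\[
\|F\|_4^4\ge\sum_J\|\phi_J\|_2^2\gtrsim\delta^4\log\delta^{-1}.\qedhere
\]
\end{proof}

\begin{remark}
It matters that all sectors have the same thickness at all heights. If $|s|\le\delta$ is relaxed to $|s|\le h\delta$, then Lemma~\ref{lem:interlace} remains true but Proposition~\ref{prop:area} fails. Indeed, by Theorem~\ref{thm:sharp} and the splitting in Lemma~\ref{lem:reduction}, there are separated families $g$ over the parabola for which $G=\sum g_a$ has $\|G\|_4/\|Sg\|_4$ arbitrarily large. Add one more interval on the left. A modulation $f_0$ of $G$ fits into the new sector at a large enough height, and $\|f_0\overline G\|_2=\|f_0\|_4\|G\|_4$. We do not know whether the exponent $1/4$ persists for these larger unbounded sectors.
\end{remark}

\section{Square function estimates for the complex cone and other quadratic cones}\label{sec:complex}

\subsection{Set-up}

In this section implicit constants may depend on $B$ and $\kappa$. By \eqref{eq:transversal} and compactness,
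\begin{equation}\label{eq:B}
|B(u,v)|\sim|u||v| .
\end{equation}
Let $\eta>0$ be a small constant, depending only on $B$ and $\kappa$. We may assume that $Z$ is $\eta^{-1}\delta^{1/2}$-separated, by splitting it into $O_\eta(1)$ sets.

We may also assume $|h-1|\le\eta$. To see this, apply a finite smooth partition of unity in $h$. Each multiplier is convolution with a finite measure, so it is bounded on $L^4(\ell^2)$. Then multiply the frequency variable by a suitable scalar in $\F$.

From now on $\theta_a$ denotes the compact plank given by $|z-a|\le\kappa\delta^{1/2}$, $|s|\le\kappa^2\delta$ and $|h-1|\le\eta$. We write $u\approx v$ if $|u-v|\lesssim\eta|v|$, with a constant independent of $\eta$. For $u,v\in\F^n$ let $\chi(u,v)=\sgn\re\langle u,v\rangle$. If $v\ne0$ and $u\approx\pm v$, then $\chi(u,v)$ is the sign in this relation.

The next lemma replaces interlacing.

\begin{lemma}\label{lem:quadruple}
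Suppose that $\theta_a+\theta_b$ meets $\theta_c+\theta_d$.
\begin{enumerate}
\item We have $a=c$ if and only if $b=d$. If $a\ne c$, then $a-c\approx\pm(d-b)$.
\item If $\{a,b\}\cap\{c,d\}=\emptyset$, then $\chi(a-c,d-b)=-\chi(a-d,c-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_a+\xi_b=\xi_c+\xi_d$, where the four points have parameters $(z_a,h_a,s_a),\dots,(z_d,h_d,s_d)$. For $(x,y,h)\in\F^n\times\F^l\times\F$ put $Q(x,y,h)=q(x)-hy$. Expanding gives
\[
Q(\xi_a-\xi_c)=h_ah_c\,q(z_a-z_c)+O(\delta).
\]
This is $O(\delta)$ if $a=c$. If $a\ne c$, it equals $q(a-c)+O(\eta|a-c|^2)$ and has modulus $\gtrsim\eta^{-2}\delta$. Since $\xi_a-\xi_c=\xi_d-\xi_b$, the first assertion in (1) follows.

Let $u=a-c$ and $v=d-b$ be non-zero. By \eqref{eq:B},
\[
|u-v||u+v|\sim|q(u)-q(v)|\lesssim\eta(|u|^2+|v|^2).
\]
The larger of $|u\pm v|$ is at least $(|u|^2+|v|^2)^{1/2}$. Hence $u\approx\pm v$.

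For (2), let $\chi_1$ and $\chi_2$ be the two signs. Part (1), applied also with $c$ and $d$ interchanged, gives
\[
d-b\approx\chi_1(a-c),\qquad c-b\approx\chi_2(a-d).
\]
The expression $hB(z-z_c,z-z_d)$ is a linear function of $(hz,hq(z),h)$ which vanishes at $z=z_c$ and $z=z_d$. Applying this linear function to $\xi_a+\xi_b=\xi_c+\xi_d$ gives
\[
h_aB(z_a-z_c,z_a-z_d)+h_bB(z_b-z_c,z_b-z_d)=O(\delta).
\]
Therefore $(1+\chi_1\chi_2)B(a-c,a-d)=O(\eta|a-c||a-d|)$. For small $\eta$, \eqref{eq:B} forces $\chi_1\chi_2=-1$.
\end{proof}

\subsection{An identity with frequency-dependent signs}

Let $\mathcal P(\xi)$ be the set of pairs $(a,c)$ with $a\ne c$ and $\xi\in\theta_a-\theta_c$. If it is not empty, let $v(\xi)=a_0-c_0$, where $(a_0,c_0)$ is its first element in a fixed enumeration of $Z\times Z$. By Lemma~\ref{lem:quadruple}(1), every $(a,c)\in\mathcal P(\xi)$ has a sign $\sigma_{ac}(\xi)$ with
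\begin{equation}\label{eq:sigma}
a-c\approx\sigma_{ac}(\xi)\,v(\xi).
\end{equation}
Put $\sigma_{ac}(\xi)=0$ if $(a,c)\notin\mathcal P(\xi)$. These functions are measurable. Let $\Phi_{ac}$ be the Fourier transform of $F_a\overline{F_c}$.

\begin{proposition}\label{prop:complex}
We have
\[
\Big\|\sum_{a\ne c}\sigma_{ac}\Phi_{ac}\Big\|_2^2=\sum_{a\ne b}\int|F_a|^2|F_b|^2 .
\]
\end{proposition}

\begin{proof}
If $(a,c),(d,b)\in\mathcal P(\xi)$, then $\sigma_{ac}(\xi)\sigma_{db}(\xi)=\chi(a-c,d-b)$. This does not depend on $\xi$. By Plancherel's theorem the left-hand side equals
\[
\sum_{a\ne c,\ b\ne d}\chi(a-c,d-b)\int F_aF_b\overline{F_cF_d}.
\]
By Lemma~\ref{lem:quadruple}(2), the terms with $\{a,b\}\cap\{c,d\}=\emptyset$ cancel when $c$ and $d$ are interchanged. In every other non-zero term, $a=d$ or $b=c$. By part (1) with $c$ and $d$ interchanged, both equalities then hold. The sign is $\chi(a-b,a-b)=1$.
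\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Write $S=(\sum_a|F_a|^2)^{1/2}$. Proposition~\ref{prop:complex} applies to the functions $e^{i\re\langle a,y\rangle}F_a$ for every $y\in\F^n$, with the same signs and the same right-hand side. Let $\phi\in C_c^\infty(\F^n)$ and $\rho>0$. Fourier inversion for $\phi$ and Minkowski's inequality give
\begin{equation}\label{eq:localized}
\Big\|\sum_{a\ne c}\phi\Big(\frac{a-c}\rho\Big)\sigma_{ac}\Phi_{ac}\Big\|_2\le\|\hat\phi\|_1\|S\|_4^2 .
\end{equation}

Let $v_1,\dots,v_r$ be a $\frac1{10}$-net in $\{1\le|v|\le2\}$. Choose a smooth $\phi_0$ which equals $1$ on $\{|x|\le\frac13\}$ and vanishes outside $\{|x|\le\frac12\}$. Put
\[
\phi_i(x)=\phi_0(x-v_i)-\phi_0(x+v_i)\qquad(1\le i\le r).
\]
Given $\xi$ with $\mathcal P(\xi)\ne\emptyset$, choose a dyadic $\rho$ with $\rho\le|v(\xi)|\le2\rho$, and then $i$ with $|v(\xi)/\rho-v_i|\le\frac1{10}$. For small $\eta$, \eqref{eq:sigma} gives
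\[
\phi_i\Big(\frac{a-c}\rho\Big)\sigma_{ac}(\xi)=1\qquad\text{for all }(a,c)\in\mathcal P(\xi).
\]
Only dyadic $\rho\in[\delta^{1/2},2\kappa]$ occur. Hence, pointwise,
\[
\Big|\sum_{a\ne c}\Phi_{ac}\Big|^2\le\sum_\rho\sum_{i=1}^r\Big|\sum_{a\ne c}\phi_i\Big(\frac{a-c}\rho\Big)\sigma_{ac}\Phi_{ac}\Big|^2 .
\]
Integrating and using \eqref{eq:localized}, we obtain
\[
\Big\|\,\Big|\sum_aF_a\Big|^2-S^2\Big\|_2^2\lesssim\log(\delta^{-1})\|S\|_4^4 .
\]
This proves the estimate.

\smallskip

For optimality, fix a unit vector $e\in\F^n$ and let $\kappa>\max(2,|q(e)|)$. The real-linear map $T\xi=(\xi_1e,\xi_2q(e),\xi_3)$ is injective on $\R^3$. It sends $(ht,ht^2+s,h)$ to $(hte,\,hq(te)+sq(e),\,h)$.

Take the functions $F_j$ of Section~\ref{sec:lower} for $\gamma(t)=t^2$ on $[0,1]$. The intervals $I_j$ have length at most $2\delta^{1/2}$. Let $t_j$ be the midpoint of $I_j$, and choose $a(j)\in Z$ within $\delta^{1/2}$ of $t_je$. Then $T\Omega_j$ is a compact subset of the interior of the plank $\theta_{a(j)}$ of Theorem~\ref{thm:complex}.

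Complete $T$ to a linear coordinate system. Multiply every $F_j$ by one fixed non-zero Schwartz function of the new variables, with sufficiently small Fourier support around the origin. The products have frequencies in $\theta_{a(j)}$, and the ratio of the two norms in \eqref{eq:SF} is unchanged. Each $a\in Z$ equals $a(j)$ for $O(1)$ indices $j$, so merging these functions increases the square function by at most a constant factor. The ratio therefore remains $\gtrsim(\log\delta^{-1})^{1/4}$.
\end{proof}

\end{document}
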